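\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\bev}{\overline{\mathrm{ev}}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\hotimes}{\mathbin{\widehat\otimes}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Concatenation of paths and the reconstruction\\ of modular tensor categories}
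\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Pfeiffer's theorem that a modular category over an
arbitrary field is the ribbon category of finite-dimensional comodules of a
finite-dimensional, split cosemisimple, weakly cofactorizable, coribbon Weak
Hopf Algebra whose base algebras meet in the scalars. We view the vectors of
Hayashi's forgetful functor as paths and derive all operations and all their
axioms from the concatenation of these paths. Weak cofactorizability follows by
evaluating the Hopf link on a single trivial path. The proof uses neither
coends nor the representation theory of Weak Hopf Algebras, and it never divides
by a dimension. It also covers finitely semisimple ribbon categories that are
not modular.
\end{abstract}

\noindent{\small Mathematics Subject Classification (2020): 16T05, 18M20}

\section{Introduction}

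Modular categories are the semisimple ribbon categories from which one builds
the Reshetikhin--Turaev invariants of $3$-manifolds~\cite{Tu94}. One would like
to present each of them as a category of representations. Hopf algebras do not
suffice, because their representations have integer Frobenius--Perron
dimensions. The Weak Hopf Algebras (WHAs) of B\"ohm, Nill and
Szlach\'anyi~\cite{BNS99} are not subject to this restriction. Given a modular
category $\cC$, there are three questions to be settled.
\begin{enumerate}
\item Is $\cC$, as a monoidal category, the category of comodules of a WHA $H$?
\item Which structure on $H$ accounts for the braiding and the twist?
\item Which property of $H$ accounts for the invertibility of the $S$-matrix?
\end{enumerate}

Hayashi~\cite{Ha99} settled question~(1) by means of a canonical functor from
$\cC$ to a category of bimodules. Szlach\'anyi~\cite{Sz01,Sz05} extended the
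reconstruction to functors with a separable Frobenius structure, and proofs in
that setting are also given by McCurdy~\cite{Mc12} and by Bai and
Zhang~\cite{BZ25}. The passage from ribbon WHAs to ribbon and modular categories
was studied by Hayashi~\cite{Ha99b} and by Nikshych, Turaev and
Vainerman~\cite{NTV03}. Pfeiffer~\cite[Theorems~1.1 and~1.2]{Pf09} answered all
three questions over an arbitrary field. His result is the following. We write
$\cM^H$ for the category of finite-dimensional right $H$-comodules.

\begin{theorem}\label{thm_main}
Let $\cC$ be a modular category such that $k=\End(\one)$ is a field. There is a
finite-dimensional, split cosemisimple, weakly cofactorizable, coribbon WHA $H$
over $k$ with $H_s\cap H_t=k1$ such that $\cC\simeq\cM^H$ as $k$-linear ribbon
categories.
\end{theorem}

\begin{theorem}\label{thm_general}
If $\cC$ is merely a finitely semisimple additive ribbon category such that
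$k=\End(\one)$ is a field, there is an $H$ with all of these properties except
possibly weak cofactorizability. This $H$ is weakly cofactorizable if and only
if the $S$-matrix of $\cC$ is invertible.
\end{theorem}

The proof in~\cite{Pf09} passes through a coend, a trace pairing rescaled by the
dimensions of the simple objects, and a separable Frobenius structure. It then
develops the corepresentation theory of general coribbon WHAs, including the
fact that the pivotal form is group-like. If one quotes the reconstruction
theorems above for question~(1), one still needs such a general theory for
questions~(2) and~(3).

The aim of this article is to prove both theorems without any of these tools.
The vectors in Hayashi's space $\omega(X)$ behave like paths, and
$\omega(X\otimes Y)$ is the span of the composable pairs in
$\omega(X)\otimes\omega(Y)$. If $xy$ denotes concatenation, $u$ the sum of the
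trivial paths, and $e$ the linear form that is $1$ on each trivial path, then
the whole structure of $H^\ast=\End(\omega)$ is
\begin{equation}\label{eq_summary}
\begin{gathered}
\Delta(\alpha)\cdot(x\otimes y)=\alpha(xy),\qquad
\eps(\alpha)=e(\alpha u),\qquad
\pair{\xi}{S(\alpha)x}=\pair{\alpha\xi}{x},\\
r\cdot(x\otimes y)=\sigma_{Y,X}(yx),\qquad \nu x=\nu_X(x),
\end{gathered}
\end{equation}
where $\pair{\xi}{x}=e(\ev_X(\xi x))$. Each axiom then takes a few lines. The
structure maps of $\cM^H$ turn out to be literally those of $\cC$, and so we
need no general theorem about $\cM^H$. Finally, weak cofactorizability is
obtained by applying the closed diagram that defines the $S$-matrix to one
trivial path. This requires no property of the pivotal form beyond its
definition. The only results we quote are two textbook facts about ribbon
categories, stated in Appendix~\ref{app}.

The algebra itself is not new: it is the one of~\cite{Ha99,Pf09}. It is also
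standard to work with $\End(\omega)$ and to test identities on its
action~\cite{CE04,Mc12,BZ25}. The description of the truncated tensor product by
composable paths belongs to the theory of face algebras, see~\cite{Ha99b,Pf11}.
Lemma~\ref{lem_dual} is an instance of the preservation of duals observed
in~\cite{DP08}, and formulas for quantum traces over general ribbon WHAs appear
in~\cite{Ha99b,NTV03,Pf09}. Our contribution is the direct route
from~\eqref{eq_summary} to the full theorem, in particular the arguments of
Section~\ref{sect_equiv}.

Section~\ref{sect_prelim} contains the definitions that enter the two theorems.
In Section~\ref{sect_long}, we set up the calculus of paths. We construct $H$ in
Section~\ref{sect_reconstruct} and compare $\cM^H$ with $\cC$ in
Section~\ref{sect_equiv}. A reader who prefers to see explicit formulas first
may begin with the example in Section~\ref{sect_example}.

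\section{Preliminaries}\label{sect_prelim}

In this section, we recall the definitions of~\cite{Pf09}. Those that concern
$H$ are also rewritten in terms of the dual algebra $H^\ast$.

\subsection{Modular categories}

Our conventions for ribbon categories are listed in Appendix~\ref{app}. We write
$\sigma$ for the braiding, $\nu$ for the twist, and
$Q_{X,Y}=\sigma_{Y,X}\circ\sigma_{X,Y}$.

\begin{definition}\label{def_modular}
Let $\cC$ be an additive ribbon category such that $k=\End(\one)$ is a field.
Let $\{V_j\}_{j\in I}$ be a finite family of objects with $\End(V_j)\cong k$
which, up to isomorphism, contains $V_0=\one$ and is closed under duals.
\begin{enumerate}
\item $\cC$ is \emph{finitely semisimple} if $\Hom(V_i,V_j)=0$ for $i\neq j$ and
every object is a finite direct sum of objects $V_j$.
\item $\cC$ is \emph{modular} if every identity morphism is a finite sum of
morphisms that factor through objects $V_j$, and if the \emph{$S$-matrix}
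$S_{ij}=\tr(Q_{V_i,V_j})$ is invertible.
\end{enumerate}
\end{definition}

Modular categories are finitely semisimple (Lemma~\ref{lem_semisimple}).
Theorem~\ref{thm_main} is therefore a consequence of Theorem~\ref{thm_general}.

\subsection{Weak Hopf Algebras}

All algebras and coalgebras are finite-dimensional over $k$. We use Sweedler's
notation $\Delta(h)=h'\otimes h''$. A coalgebra is \emph{split cosemisimple} if
it is a direct sum of matrix coalgebras.

\begin{definition}
A \emph{Weak Bialgebra} is a unital algebra and counital coalgebra $H$ such that
$\Delta$ is multiplicative and, for all $g,h,l\in H$,
\begin{gather}
(\Delta\otimes\id)\Delta(1)=(\Delta(1)\otimes1)(1\otimes\Delta(1))
=(1\otimes\Delta(1))(\Delta(1)\otimes1),\label{eq_unit}\\
\eps(ghl)=\eps(gh')\eps(h''l)=\eps(gh'')\eps(h'l).\label{eq_counit}
\end{gather}
The images $H_t$ and $H_s$ of the maps $\eps_t(h)=\eps(1'h)1''$ and
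$\eps_s(h)=1'\eps(h1'')$ are its \emph{base algebras}. It is a \emph{WHA} if it
is equipped with a linear map $S\colon H\to H$ such that
\begin{equation}\label{eq_antipode}
S(h')h''=\eps_s(h),\qquad h'S(h'')=\eps_t(h),\qquad S(h')h''S(h''')=S(h).
\end{equation}
\end{definition}

Transposition interchanges~\eqref{eq_unit} and~\eqref{eq_counit} and preserves
the other axioms. Thus $H$ is a WHA if and only if $A=H^\ast$ is, and the maps
$S$, $\eps_s$, $\eps_t$ of $H$ are the transposes of the maps of the same name
of $A$. We denote elements of $A$ by $\alpha,\beta,\gamma$ and write
$h(\alpha)=\alpha(h)$. A bilinear form on $H$ is an element of $A\otimes A$, for
which we use the notation $r=r^1\otimes r^2$ and the usual leg numbering.

\begin{definition}
A WHA $H$ is \emph{coribbon} if it is equipped with $r\in A\otimes A$ and a
central invertible $\nu\in A$ such that the following identities hold for some
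$\bar r\in A\otimes A$, where $q=rr_{21}$. The left column is the form used
in~\cite{Pf09}, and the right column is its transpose.
\begin{align}
r(g\otimes h)&=\eps(g'h')r(g''\otimes h''),& r&=\Delta(1)r,\label{eq_r1}\\
r(g\otimes h)&=r(g'\otimes h')\eps(h''g''),& r&=r\Delta^\op(1),\\
\eps(gh)&=r(g'\otimes h')\bar r(g''\otimes h''),& \Delta(1)&=r\bar r,\\
\eps(hg)&=\bar r(g'\otimes h')r(g''\otimes h''),& \Delta^\op(1)&=\bar rr,\\
g'h'r(g''\otimes h'')&=r(g'\otimes h')h''g'',&
\Delta(\alpha)r&=r\Delta^\op(\alpha),\label{eq_r5}\\
r(gh\otimes l)&=r(h\otimes l')r(g\otimes l''),&
(\Delta\otimes\id)(r)&=r_{23}r_{13},\label{eq_hex1}\\
r(g\otimes hl)&=r(g'\otimes h)r(g''\otimes l),&
(\id\otimes\Delta)(r)&=r_{12}r_{13},\label{eq_hex2}\\
\nu(gh)&=\nu(g')\nu(h')q(g''\otimes h''),&
\Delta(\nu)&=(\nu\otimes\nu)q,\label{eq_nu1}\\
\nu(S(h))&=\nu(h),& S(\nu)&=\nu.\label{eq_nu2}
\end{align}
Its \emph{pivotal form} is $w(h)=r(S(h')\otimes h'')\nu(h''')$, that is,
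$w=S(r^1)r^2\nu\in A$.
\end{definition}

\subsection{Comodules}\label{sect_comod}

A right $H$-comodule $V$ with coaction $m\mapsto m_V\otimes m_H$ is the same
thing as a left $A$-module, with $\alpha m=m_V\alpha(m_H)$. The tensor product
in $\cM^H$ is the subspace $V\hotimes W=\Delta(1)\cdot(V\otimes W)$, on which
$\alpha$ acts as $\Delta(\alpha)$. The associator is that of vector spaces. The
unit object is $H_s$ with coaction $\Delta$, so that
$(\alpha h)(\beta)=h(\beta\alpha)$. The dual of $V$ is $V^\ast$ with
$(\alpha\theta)(m)=\theta(S(\alpha)m)$. The remaining structure maps are
\begin{align}
\lambda_V(h\otimes m)&=m_V\eps(hm_H)=h(1')\,1''m,\label{eq_lambda}\\
\rho_V(m\otimes h)&=m_V\eps(m_Hh)=h(1'')\,1'm,\label{eq_rho}\\
\sigma_{V,W}(m\otimes n)&=(n_W\otimes m_V)\,r(n_H\otimes m_H)=r\cdot(n\otimes m),\\
\nu_V(m)&=m_V\nu(m_H)=\nu m,\\
\ev_V(\theta\otimes m)&=\theta(m_V)\eps_s(m_H)
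=\bigl(\alpha\mapsto\theta(\eps_s(\alpha)m)\bigr),\label{eq_ev}\\
\coev_V(h)&=\textstyle\sum_i h(1')\,1''m_i\otimes m^i.\label{eq_coev}
\end{align}
Here $1'\otimes1''=\Delta(1)\in A\otimes A$, and $(m_i)$ and $(m^i)$ are dual
bases. We do not assume that these formulas define a ribbon category. For our
$H$, this will come out of the proof.

Let $\Tr$ denote the ordinary trace of a linear map. The \emph{dual quantum
character} of a comodule $V$ with matrix coefficients $c_{ij}\in H$ is
$T_V=\sum_{i,j}c_{ij}w(c_{ji})$. Equivalently,
\begin{equation}\label{eq_character}
\alpha(T_V)=\Tr_V(\alpha w)\qquad\text{for all }\alpha\in A.
\end{equation}
We write $T(H)\subseteq H$ for the span of all $T_V$.

\begin{definition}
A coribbon WHA with $H_s\cap H_t=k1$ is \emph{weakly cofactorizable} if the
equation
\begin{equation}\label{eq_qtilde}
q(g'\otimes h')\,\eps_s(S(g''h''))=\tilde q(g\otimes h)\,1,\qquad g,h\in T(H),
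\end{equation}
defines a bilinear form $\tilde q$ on $T(H)$ such that each linear form on
$T(H)$ equals $\tilde q(-\otimes h)$ for some $h\in T(H)$.
\end{definition}

\section{The long forgetful functor}\label{sect_long}

In this section, we describe Hayashi's functor in terms of paths. From now on,
$\cC$ is finitely semisimple. We may assume that it is strict
(Appendix~\ref{app}) and that $V_0=\one$.

\subsection{Paths and concatenation}

\begin{lemma}\label{lem_decomp}
For every $k$-linear functor $G\colon\cC\to\Vect_k$, the natural map
\[
\bigoplus_{j\in I}\Hom(V_j,X)\otimes G(V_j)\to G(X),\qquad
f\otimes v\mapsto G(f)v,
\]
is bijective.
\end{lemma}

\begin{proof}
This is clear for $X=V_i$, and both sides are additive in $X$.
\end{proof}

\begin{definition}
The \emph{long forgetful functor} $\omega\colon\cC\to\Vect_k$ is given by
\[
\omega(X)=\bigoplus_{a,b\in I}\Hom(V_b,V_a\otimes X),\qquad
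\omega(f)x=(\id\otimes f)\circ x.
\]
We abbreviate $\omega(f)x$ to $f(x)$. An element of $\Hom(V_b,V_a\otimes X)$ is
called a \emph{path from $a$ to $b$}. Two paths $x\in\omega(X)$ and
$y\in\omega(Y)$ are \emph{composable} if $x$ ends where $y$ starts. Their
\emph{concatenation} is
\[
xy=(x\otimes\id_Y)\circ y\in\omega(X\otimes Y)
\]
if they are composable, and $xy=0$ otherwise. It is extended bilinearly.
\end{definition}

Morphisms of $\cC$ preserve both endpoints of a path. Since $\otimes$ is a
functor,
\begin{equation}\label{eq_assoc}
(xy)z=x(yz),\qquad (f\otimes g)(xy)=f(x)g(y).
\end{equation}
The space $\omega(\one)$ has a basis consisting of the \emph{trivial paths}
$u_a=\id_{V_a}$ from $a$ to $a$. The operators $L_ax=u_ax$ and $R_ax=xu_a$
project onto the paths that start and end at $a$, respectively. In particular,
$u=\sum_au_a$ is a unit for concatenation. We define
$e\colon\omega(\one)\to k$ by $e(u_a)=1$. For a morphism $f\colon X\to\one$ and
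a path $x\in\omega(X)$ from $a$ to $b$, we then have
\begin{equation}\label{eq_loop}
f(x)=e(f(x))\,u_a=e(f(x))\,u_b,
\end{equation}
all three terms being zero unless $a=b$. The projection onto the span of the
composable pairs in $\omega(X)\otimes\omega(Y)$ is $P=\sum_bR_b\otimes L_b$.

\begin{proposition}
Concatenation maps the image of $P$ bijectively onto $\omega(X\otimes Y)$.
\end{proposition}

\begin{proof}
For $a,c\in I$, apply Lemma~\ref{lem_decomp} to the functor
$\Hom(V_c,-\otimes Y)$ and the object $V_a\otimes X$.
\end{proof}

We use this natural bijection to identify $\omega(X\otimes Y)$ with a subspace
of $\omega(X)\otimes\omega(Y)$, so that
\begin{equation}
xy=P(x\otimes y).
\end{equation}
By associativity, $\omega(X\otimes Y\otimes Z)$ is likewise the span of the
composable triples, and $x\otimes y\otimes z\mapsto xyz$ is the product of the
commuting projections $P\otimes\id$ and $\id\otimes P$. If one factor is $\one$,
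the identification sends $x\in\omega(X)$ to $\sum_au_a\otimes L_ax$ or to
$\sum_aR_ax\otimes u_a$. It is undone by $e\otimes\id$ or by $\id\otimes e$,
respectively.

\subsection{Duality}

For $\xi\in\omega(X^\ast)$ and $x\in\omega(X)$, we put
$\pair{\xi}{x}=e(\ev_X(\xi x))$. For $f\colon X\to Y$ and
$\eta\in\omega(Y^\ast)$, we have
\begin{equation}\label{eq_adjoint}
\pair{f^\ast(\eta)}{x}=\pair{\eta}{f(x)},\qquad
\pair{L_a\xi}{x}=\pair{\xi}{R_ax},\qquad
\pair{R_a\xi}{x}=\pair{\xi}{L_ax}.
\end{equation}
These follow from $\ev_X\circ(f^\ast\otimes\id)=\ev_Y\circ(\id\otimes f)$,
from~\eqref{eq_loop}, and from associativity, respectively. Let us write
$\coev_X(u)=\sum_ix_i\otimes\xi_i$ with composable pairs of paths $x_i,\xi_i$.
By~\eqref{eq_assoc},
\begin{equation}\label{eq_coevp}
\coev_X(p)=p\,\coev_X(u)=\sum_ipx_i\otimes\xi_i\qquad\text{for }p\in\omega(\one).
\end{equation}

\begin{lemma}\label{lem_dual}
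We have $x=\sum_ix_i\pair{\xi_i}{x}$ and $\xi=\sum_i\pair{\xi}{x_i}\xi_i$. The
pairing therefore identifies $\omega(X^\ast)$ with $\omega(X)^\ast$, and
$\sum_ix_i\otimes\xi_i$ with the canonical element.
\end{lemma}

\begin{proof}
Apply the two triangle identities to $x=ux$ and to $\xi=\xi u$. This gives
\[
x=\sum_ix_i\,\ev_X(\xi_ix),\qquad \xi=\sum_i\ev_X(\xi x_i)\,\xi_i.
\]
Now use~\eqref{eq_loop} and the fact that $x_i$ ends where $\xi_i$ starts.
\end{proof}

\section{Tannaka--Kre\u\i n reconstruction}\label{sect_reconstruct}

In this section, we equip the algebra $A=\End(\omega)$ of natural endomorphisms
of $\omega$ with the operations~\eqref{eq_summary}, and we study its dual
$H=A^\ast$. Note that $L_a,R_a\in A$.

\subsection{Semisimplicity}

\begin{proposition}\label{prop_algebra}
\begin{enumerate}
\item $A\cong\prod_{j\in I}\End(\omega(V_j))$, and $A^{\otimes n}$ is the
algebra of natural endomorphisms of
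$(X_1,\ldots,X_n)\mapsto\omega(X_1)\otimes\cdots\otimes\omega(X_n)$.
\item The coalgebra $H$ is finite-dimensional and split cosemisimple, and
$\omega$ lifts to a $k$-linear equivalence $\cC\to\cM^H$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma~\ref{lem_decomp} in each variable, a natural endomorphism is
determined by its components at the tuples $(V_{j_1},\ldots,V_{j_n})$, and these
components can be prescribed arbitrarily.

(2) The space $\omega(V_j)$ is finite-dimensional. It is non-zero because it
contains $\id_{V_j}$ as a path from $0$ to $j$. Hence $A$ is a finite product of
matrix algebras, and the $\omega(V_j)$ are its distinct simple modules. The lift
of $\omega$ is thus bijective on each $\Hom(V_i,V_j)$. By additivity, it is
fully faithful and essentially surjective.
\end{proof}

By part~(1), we may define elements of $A^{\otimes n}$, and verify identities
among them, through their action on tensor products of paths.

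\subsection{Weak Hopf Algebra structure}

\begin{theorem}
The algebra $A$ is a Weak Bialgebra with
$\Delta(\alpha)\cdot(x\otimes y)=\alpha(xy)$ and $\eps(\alpha)=e(\alpha u)$.
Moreover, $\Delta(1)=P$ and
\begin{equation}\label{eq_counital}
\eps_t(\alpha)x=(\alpha u)x,\qquad \eps_s(\alpha)=\sum_be(\alpha u_b)R_b.
\end{equation}
\end{theorem}

\begin{proof}
The operator $\Delta(\alpha)$ is $\alpha$ on the image of $P$ and zero on its
kernel. So $\Delta$ is multiplicative and $\Delta(1)=P$. For
$\Phi\in A\otimes A$, the definition gives
\begin{equation}\label{eq_legs}
(\Delta\otimes\id)(\Phi)\cdot(x\otimes y\otimes z)=\Phi\cdot(xy\otimes z),\qquad
(\id\otimes\Delta)(\Phi)\cdot(x\otimes y\otimes z)=\Phi\cdot(x\otimes yz).
\end{equation}
For $\Phi=\Delta(\alpha)$, both expressions equal $\alpha(xyz)$. This proves
coassociativity and, for $\alpha=1$, the axiom~\eqref{eq_unit}.

Let $p\in\omega(\one)$. Applying $e\otimes\id$ to
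$\Delta(\alpha)\cdot(p\otimes x)$ and $\id\otimes e$ to
$\Delta(\alpha)\cdot(x\otimes p)$, we get
\begin{equation}\label{eq_rule}
e(\alpha'p)\,\alpha''x=\alpha(px),\qquad e(\alpha''p)\,\alpha'x=\alpha(xp).
\end{equation}
For $p=u$, these are the counit laws. For $p=\gamma u$ and $x=u$, they give
\[
\eps(\beta'\gamma)\,\beta''u=\beta\gamma u=\eps(\beta''\gamma)\,\beta'u,
\]
and applying $e\circ\alpha$ yields~\eqref{eq_counit}. Finally,
$\eps_t(\alpha)x=e(1'\alpha u)1''x=(\alpha u)x$ by~\eqref{eq_rule}, and
$\eps_s(\alpha)=\sum_bR_b\,\eps(\alpha L_b)=\sum_be(\alpha u_b)R_b$.
\end{proof}

\begin{theorem}
The formula $\pair{\xi}{S(\alpha)x}=\pair{\alpha\xi}{x}$ defines an antipode on
$A$. In particular, $H$ is a WHA.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem_dual} and~\eqref{eq_adjoint}, $S(\alpha)$ is a well-defined
natural endomorphism, $S$ reverses products, and $S(L_a)=R_a$ and $S(R_a)=L_a$.
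If $x$ is a path ending at $b$, naturality of $\alpha$ and~\eqref{eq_loop} give
\begin{equation}\label{eq_evcalc}
\pair{\xi}{S(\alpha')\alpha''x}=\pair{\alpha'\xi}{\alpha''x}
=e\bigl(\alpha\,\ev_X(\xi x)\bigr)=e(\alpha u_b)\pair{\xi}{x}
=\pair{\xi}{\eps_s(\alpha)x}.
\end{equation}
This is the first axiom in~\eqref{eq_antipode}. Naturality and~\eqref{eq_coevp}
give
$\sum_i\alpha'x_i\otimes\alpha''\xi_i=\coev_X(\alpha u)=\sum_i(\alpha u)x_i\otimes\xi_i$.
With Lemma~\ref{lem_dual}, we obtain the second axiom,
\[
\alpha'S(\alpha'')x=\sum_i\alpha'x_i\pair{\alpha''\xi_i}{x}
=\sum_i(\alpha u)x_i\pair{\xi_i}{x}=\eps_t(\alpha)x.
\]
By~\eqref{eq_rule}, $e(\alpha'u_b)\alpha''=\alpha L_b$. The third axiom follows:
\[
\eps_s(\alpha')S(\alpha'')=\sum_be(\alpha'u_b)\,S(\alpha''L_b)
=\sum_bS(\alpha L_bL_b)=S(\alpha).\qedhere
\]
\end{proof}

\subsection{Coribbon structure}

\begin{theorem}\label{thm_coribbon}
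The WHA $H$ is coribbon with $r\cdot(x\otimes y)=\sigma_{Y,X}(yx)$ and
$\nu x=\nu_X(x)$. Moreover, $q\cdot(x\otimes y)=Q_{X,Y}(xy)$.
\end{theorem}

\begin{proof}
Let $\tau$ be the flip of vector spaces. As operators, $r=\sigma P\tau$,
$\Delta(\alpha)=\alpha P$ and $\Delta^\op(\alpha)=\tau\alpha P\tau$. Here
$\sigma$ and $\alpha$ act on the image of $P$, take values in the image of $P$,
and commute by naturality of $\alpha$. With $\bar r=\tau\sigma^{-1}P$, we find
\[
r\bar r=P,\qquad \bar rr=\tau P\tau,\qquad
\Delta(\alpha)r=\alpha\sigma P\tau=r\Delta^\op(\alpha),\qquad
rr_{21}=\sigma\sigma P.
\]
This proves~\eqref{eq_r1} to~\eqref{eq_r5} and the formula for $q$.

Write $\sigma_{Z,X}(zx)=\sum\tilde x\otimes\tilde z$ with composable pairs
$\tilde x,\tilde z$. Then
$r_{13}\cdot(x\otimes y\otimes z)=\sum\tilde x\otimes y\otimes\tilde z$. Since
the braiding preserves endpoints, the two sums below consist of composable
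tensors. By~\eqref{eq_assoc}, we therefore have
\begin{align*}
r_{23}r_{13}\cdot(x\otimes y\otimes z)
&=\sum\tilde x\otimes\sigma_{Z,Y}(\tilde zy)
=(\id\otimes\sigma_{Z,Y})(\sigma_{Z,X}\otimes\id)(zxy),\\
r_{12}r_{13}\cdot(x\otimes y\otimes z)
&=\sum\sigma_{Y,X}(y\tilde x)\otimes\tilde z
=(\sigma_{Y,X}\otimes\id)(\id\otimes\sigma_{Z,X})(yzx).
\end{align*}
By the hexagon axioms, these equal $r\cdot(xy\otimes z)$ and
$r\cdot(x\otimes yz)$. In view of~\eqref{eq_legs}, this proves~\eqref{eq_hex1}
and~\eqref{eq_hex2}.

The element $\nu$ is invertible. It is central because every $\alpha\in A$
commutes with $\omega(\nu_X)$. The axiom
$\nu_{X\otimes Y}=Q_{X,Y}\circ(\nu_X\otimes\nu_Y)$ gives~\eqref{eq_nu1}, and the
axiom $\nu_{X^\ast}=(\nu_X)^\ast$ together with~\eqref{eq_adjoint}
gives~\eqref{eq_nu2}.
\end{proof}

\subsection{The base algebras}

\begin{proposition}\label{prop_base}
The linear forms $h_b(\alpha)=e(\alpha u_b)$, $b\in I$, are a basis of $H_s$,
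and $H_s\cap H_t=k1$.
\end{proposition}

\begin{proof}
Put $g_a(\alpha)=e(L_a\alpha u)$. By~\eqref{eq_counital},
$\eps_t(\alpha)=\sum_ag_a(\alpha)L_a$ and $\eps_s(\alpha)=\sum_bh_b(\alpha)R_b$.
The $L_a$ are linearly independent, and so are the $R_b$. After transposing, we
see that the $g_a$ span $H_t$ and the $h_b$ span $H_s$.

Now $g_a(\alpha)$ and $h_b(\alpha)$ are the row sums and the column sums of the
matrix of $\alpha$ on $\omega(\one)$. By Proposition~\ref{prop_algebra}(1), this
matrix is arbitrary. Hence the $h_b$ are linearly independent, and
$\sum_ac_ag_a=\sum_bd_bh_b$ holds if and only if $c_a=d_b$ for all $a,b$. The
intersection is thus spanned by $\sum_bh_b=\eps$, which is the unit of $H$.
\end{proof}

\section{Equivalence of categories}\label{sect_equiv}

In this section, we show that $\omega$ carries the structure maps of $\cC$ to
those of Section~\ref{sect_comod}, and the $S$-matrix to the form $\tilde q$.

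\subsection{Equivalence of ribbon categories}

\begin{theorem}\label{thm_equiv}
The formulas of Section~\ref{sect_comod} turn $\cM^H$ into a ribbon category,
and $\omega\colon\cC\to\cM^H$ is an equivalence of $k$-linear ribbon categories.
\end{theorem}

\begin{proof}
We compare the structures in turn.
\begin{enumerate}
\item By the definition of $\Delta$, we have
$\omega(X)\hotimes\omega(Y)=\omega(X\otimes Y)$ as $A$-modules. This is
compatible with the associators because concatenation is associative.
\item The map $\omega(\one)\to H_s$, $p\mapsto(\alpha\mapsto e(\alpha p))$, is
$A$-linear and sends $u_a$ to $h_a$. By Proposition~\ref{prop_base}, it is an
isomorphism. Since $h_a(L_b)=h_a(R_b)=\delta_{ab}$, the unit
constraints~\eqref{eq_lambda} and~\eqref{eq_rho} become the concatenations
$u_a\otimes x\mapsto u_ax$ and $x\otimes u_a\mapsto xu_a$, as required.
\item The braiding $x\otimes y\mapsto r\cdot(y\otimes x)=\sigma_{X,Y}(xy)$ is
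$\omega(\sigma_{X,Y})$, and the twist is $\omega(\nu_X)$.
\item By the definition of $S$, the identification
$\omega(X^\ast)=\omega(X)^\ast$ is $A$-linear. Under this identification and
that of~(2), the map~\eqref{eq_ev} is $\omega(\ev_X)$ by~\eqref{eq_evcalc}, and
the map~\eqref{eq_coev} is $\omega(\coev_X)$ by~\eqref{eq_coevp}.
\end{enumerate}
Every object of $\cM^H$ is isomorphic to some $\omega(X)$, and all formulas of
Section~\ref{sect_comod} are compatible with isomorphisms of comodules. So the
ribbon axioms pass from $\cC$ to $\cM^H$ along the equivalence of
Proposition~\ref{prop_algebra}(2). By~(1) to~(3), this equivalence is strong
monoidal and preserves the braiding and the twist.
\end{proof}

\subsection{Traces and weak cofactorizability}

The pivotal form describes the right evaluation
$\bev_X=\ev_X\circ\sigma_{X,X^\ast}\circ(\nu_X\otimes\id)$. Indeed,
$\sigma_{X,X^\ast}((\nu x)\xi)=r^1\xi\otimes r^2\nu x$ by the definition of $r$,
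and so
\begin{equation}\label{eq_w}
e(\bev_X(x\xi))=\pair{r^1\xi}{r^2\nu x}=\pair{\xi}{wx}.
\end{equation}

\begin{lemma}\label{lem_trace}
For every $f\in\End(X\otimes Y)$ and every $a\in I$,
\[
\tr(f)=\Tr_{\omega(X)\otimes\omega(Y)}
\bigl((w\otimes w)\,\omega(f)\,P\,(L_a\otimes1)\bigr).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq_partial}, $\tr(f)=E\circ(f\otimes\id_{Y^\ast\otimes X^\ast})\circ C$,
where
\[
E=\bev_X\circ(\id\otimes\bev_Y\otimes\id),\qquad
C=(\id\otimes\coev_Y\otimes\id)\circ\coev_X.
\]
We apply this morphism to the trivial path $u_a$. With
$\coev_Y(u)=\sum_jy_j\otimes\eta_j$, equations~\eqref{eq_assoc}
and~\eqref{eq_coevp} give $C(u_a)=\sum_{i,j}(L_ax_i)y_j\eta_j\xi_i$, and hence
\[
\tr(f)=e(\tr(f)u_a)=\sum_{i,j}e\Bigl(E\bigl(f((L_ax_i)y_j)\,\eta_j\xi_i\bigr)\Bigr).
\]
The vector $f((L_ax_i)y_j)=\omega(f)P(L_ax_i\otimes y_j)$ is a sum of composable
pairs $x\otimes y$. For such a pair, \eqref{eq_loop} and~\eqref{eq_w} give
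\[
e(E(xy\eta\xi))=e\bigl(\bev_X(x\,\bev_Y(y\eta)\,\xi)\bigr)
=\pair{\xi}{wx}\pair{\eta}{wy}.
\]
So $\tr(f)$ is the sum over $i,j$ of the values of
$\pair{\xi_i}{-}\otimes\pair{\eta_j}{-}$ on
$(w\otimes w)\,\omega(f)P(L_ax_i\otimes y_j)$. By Lemma~\ref{lem_dual}, this sum
is the trace stated.
\end{proof}

\begin{theorem}\label{thm_cofact}
The form $\tilde q$ is well defined, and
$\tilde q(T_{\omega(X)}\otimes T_{\omega(Y)})=\tr(Q_{X,Y})$. The WHA $H$ is
weakly cofactorizable if and only if the $S$-matrix of $\cC$ is invertible.
\end{theorem}

\begin{proof}
Let $g=T_{\omega(X)}$ and $h=T_{\omega(Y)}$. By transposition
and~\eqref{eq_character}, the value of $\alpha\in A$ on the left hand side
of~\eqref{eq_qtilde} is
\[
\Tr_{\omega(X)\otimes\omega(Y)}\bigl(q\,\Delta(S(\eps_s(\alpha)))\,(w\otimes w)\bigr).
\]
Here $S(\eps_s(\alpha))=\sum_ah_a(\alpha)L_a$, $\Delta(L_a)=P(L_a\otimes1)$ and
$q=\omega(Q_{X,Y})P$. By Lemma~\ref{lem_trace} and cyclicity of $\Tr$, the value
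is
\[
\sum_ah_a(\alpha)\,\tr(Q_{X,Y})=\tr(Q_{X,Y})\,\eps(\alpha).
\]
The left hand side of~\eqref{eq_qtilde} is thus $\tr(Q_{X,Y})\,1$. As it is
bilinear in $g$ and $h$, the first claim follows.

Since $T_V$ is additive in $V$, the elements $T_j=T_{\omega(V_j)}$ span $T(H)$.
They lie in different matrix coalgebras. They are non-zero because
$\omega(\bev_{V_j})\neq0$, so that $w\neq0$ on $\omega(V_j)$ by~\eqref{eq_w}.
Hence they form a basis of $T(H)$, and the matrix of $\tilde q$ in this basis is
the $S$-matrix.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm_main} and~\ref{thm_general}]
The WHA $H=\End(\omega)^\ast$ is finite-dimensional and split cosemisimple by
Proposition~\ref{prop_algebra}, coribbon by Theorem~\ref{thm_coribbon}, and
satisfies $H_s\cap H_t=k1$ by Proposition~\ref{prop_base}.
Theorems~\ref{thm_equiv} and~\ref{thm_cofact} complete the proof of
Theorem~\ref{thm_general}. By Lemma~\ref{lem_semisimple}, Theorem~\ref{thm_main}
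follows.
\end{proof}

\section{Example}\label{sect_example}

In this section, we write out~\eqref{eq_summary} for a category of graded vector
spaces. Its monoidal part is dual to the example in~\cite{Ha99}.

Let $I$ be a finite abelian group and $\chi\colon I\times I\to k^\times$ a
bicharacter. Let $\cC$ be the category of finite-dimensional $I$-graded vector
spaces, with braiding $\chi(i,j)$ times the flip on $V_i\otimes V_j$ and twist
$\chi(j,j)$ on $V_j$. The space $\omega(V_j)$ has a basis of paths $x^j_a$ from
$a$ to $a+j$. Under $V_i\otimes V_j\cong V_{i+j}$, they satisfy
$x^i_ax^j_{a+i}=x^{i+j}_a$. If $E^j_{a,b}\in A$ denotes the matrix unit
$x^j_b\mapsto x^j_a$, then
\begin{gather*}
\Delta(E^j_{a,b})=\sum_iE^i_{a,b}\otimes E^{j-i}_{a+i,b+i},\qquad
\eps(E^j_{a,b})=\delta_{j0},\qquad S(E^j_{a,b})=E^{-j}_{b+j,a+j},\\
r=\sum_{i,j,a}\chi(j,i)\,E^i_{a,a+j}\otimes E^j_{a+i,a},\qquad
\nu=\sum_{j,a}\chi(j,j)\,E^j_{a,a}.
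\end{gather*}
From these formulas, $w=S(r^1)r^2\nu=1$. Exactly one composable pair of basis
paths in $\omega(V_i)\otimes\omega(V_j)$ starts at a given $a$, and $q$
multiplies it by $\chi(i,j)\chi(j,i)$. Lemma~\ref{lem_trace} thus returns
$S_{ij}=\chi(i,j)\chi(j,i)$.

\appendix
\section{Background on tensor categories}\label{app}

In this appendix, we fix our conventions, state the two facts that we quote, and
recall why modular categories are semisimple.

A \emph{ribbon category} is a monoidal category with left duals
$\ev_X\colon X^\ast\otimes X\to\one$ and $\coev_X\colon\one\to X\otimes X^\ast$,
a braiding $\sigma$, and a natural automorphism $\nu$ of the identity functor
such that $\nu_{X\otimes Y}=Q_{X,Y}\circ(\nu_X\otimes\nu_Y)$ and
$\nu_{X^\ast}=(\nu_X)^\ast$. With
$\bev_X=\ev_X\circ\sigma_{X,X^\ast}\circ(\nu_X\otimes\id)$, the trace of
$f\in\End(X)$ is $\tr(f)=\bev_X\circ(f\otimes\id)\circ\coev_X$. In an additive
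ribbon category, $\otimes$ is biadditive, and both composition and $\otimes$ are
then bilinear over $k=\End(\one)$. An \emph{equivalence of ribbon categories} is
a strong monoidal equivalence that preserves the braiding and the twist.

We use the following two facts.
\begin{enumerate}
\item By Mac Lane's coherence theorem, every ribbon category is equivalent to a
strict one~\cite[Section~XI.1]{Tu94}. The additive structure and the traces
carry over along the equivalence.
\item The trace over a tensor product can be taken one factor at a
time~\cite[Section~I.2.7]{Tu94}. That is, for $f\in\End(X\otimes Y)$,
\begin{equation}\label{eq_partial}
\tr(f)=\tr(\tr_Yf),\qquad
\tr_Yf=(\id_X\otimes\bev_Y)\circ(f\otimes\id_{Y^\ast})\circ(\id_X\otimes\coev_Y).
\end{equation}
\end{enumerate}

The next lemma is well known, compare~\cite[Sections~II.1 and~II.4]{Tu94}.

\begin{lemma}\label{lem_semisimple}
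Every modular category is finitely semisimple.
\end{lemma}

\begin{proof}
The endomorphism $\tr_{V_l}(Q_{X,V_l})$ of $X$ is natural in $X$. Let
$\gamma_{jl}\in k$ be its value on $V_j$. By~\eqref{eq_partial},
$S_{jl}=\gamma_{jl}\tr(\id_{V_j})$. If $\Hom(V_i,V_j)\neq0$, naturality gives
$\gamma_{il}=\gamma_{jl}$ for all $l$. Rows $i$ and $j$ of the $S$-matrix are
then multiples of one vector, and so $i=j$.

Given $X$, write $\id_X=\sum_m\iota_m\circ\pi_m$ with
$\iota_m\colon V_{j_m}\to X$ and $\pi_m\colon X\to V_{j_m}$, using as few terms
as possible. Those $\iota_m$ that have the same index $j_m$ are linearly
independent, for otherwise a term could be absorbed into the others. Now
$\iota_n=\sum_m\iota_m\circ(\pi_m\circ\iota_n)$, where $\pi_m\circ\iota_n$ is a
scalar if $j_m=j_n$ and zero otherwise. Hence $\pi_m\circ\iota_n=\delta_{mn}\id$,
and $X\cong\bigoplus_mV_{j_m}$.
\end{proof}

\end{document}
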